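# sl₂-crystals are tensor-representable but not rigid: a proof by rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbig and Zorman proved that the category of $\mathfrak{sl}_2$-crystals is a non-rigid, tensor-representable Grothendieck–Verdier category. We give a short proof directly from the three defining relations. The idea is to identify the dualising functor with rotation of diagrams by 180°. Rotation reverses tensor products and is an involution, so all the duality assertions follow together. The proof works over any nonzero commutative ring and gives adjunctions natural in all three variables.

## 1. Introduction

### The category

Let $k$ be a nonzero commutative ring. Let $\mathcal T$ be the strict $k$-linear monoidal category generated by an object $t$, a *cap* $e\colon t\otimes t\to\mathbf 1$ and a *cup* $c\colon\mathbf 1\to t\otimes t$, subject to

$$ec=\mathrm{id}_{\mathbf 1},\qquad (e\otimes t)(t\otimes c)=0,\qquad (t\otimes e)(c\otimes t)=0. \tag{1}$$

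We write $t^n=t^{\otimes n}$, and an object also denotes its identity morphism.

Let $\mathcal C$ be the Cauchy completion of $\mathcal T$, with the induced tensor product. Its objects are pairs $(A,p)$, where $A$ is a formal finite direct sum of powers of $t$ and $p\in\operatorname{End}(A)$ is idempotent. Its morphisms are given by $\operatorname{Hom}((A,p),(B,q))=q\operatorname{Hom}(A,B)p$.

For $k=\mathbb C$, this is the category of $\mathfrak{sl}_2(\mathbb C)$-crystals of [HZ, Definition 5.3]. That definition completes $\mathcal T^{\mathrm{op}}$, but exchanging $e$ and $c$ gives a monoidal isomorphism $\mathcal T^{\mathrm{op}}\cong\mathcal T$.

Define *rotation* to be the contravariant $k$-linear functor on $\mathcal T$ given by

$$t^*=t,\qquad e^*=c,\qquad c^*=e,\qquad (fg)^*=g^*f^*,\qquad (f\otimes g)^*=g^*\otimes f^*.$$

It is well defined because it sends each relation in (1) to itself. It extends to $\mathcal C$: transpose matrices, rotate their entries, and put $(A,p)^*=(A,p^*)$. Then

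$$(-)^{**}=\mathrm{Id},\qquad (X\otimes Y)^*\cong Y^*\otimes X^*\quad\text{naturally in }X,Y. \tag{2}$$

The isomorphism merely reorders direct summands.

### The theorem

We use the terminology of [HZ] for a monoidal category.

- It is *tensor-representable* if for each $X$ there are objects $X'$ and $X''$ with $X\otimes-\dashv X'\otimes-$ and $-\otimes X\dashv-\otimes X''$.
- It is an *r-category* if $\operatorname{Hom}(X\otimes Y,\mathbf 1)\cong\operatorname{Hom}(Y,DX)$, naturally in $X$ and $Y$, for an anti-equivalence $D$, called the *dualising functor*. Equivalently, it is Grothendieck–Verdier with dualising object $\mathbf 1$.
- A *right dual* of $X$ is an object $U$ with morphisms $\mathrm{ev}\colon X\otimes U\to\mathbf 1$ and $\mathrm{coev}\colon\mathbf 1\to U\otimes X$ satisfying the snake identities. In a *rigid* category every object has duals on both sides.

**Theorem.** *There are isomorphisms*

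$$\operatorname{Hom}(Y,X^*\otimes Z)\;\cong\;\operatorname{Hom}(X\otimes Y,Z)\;\cong\;\operatorname{Hom}(X,Z\otimes Y^*),$$

*natural in $X,Y,Z\in\mathcal C$, and $t$ has no right dual. In particular, $\mathcal C$ is a non-rigid tensor-representable r-category, and its dualising functor $D=(-)^*$ satisfies $D^2=\mathrm{Id}$.*

For $k=\mathbb C$, the last sentence gives the main theorem of [HZ] (Theorem 5.11), including the assertion $D^2\cong\mathrm{Id}$ made in its introduction.

### Previous results

Heunen asked whether tensor-representability implies rigidity. Halbig and Zorman answered no. One counterexample, a freely constructed category, appears in [Z, Theorem 3.23]. Another is $\mathcal C$.

The category $\mathcal T$ goes back to Virk (see [AS, §1]). Etingof and Penneys [EP, §3.1] showed that $\mathcal C$ is a semisimple, non-rigid r-category. Alqady and Stroiński [AS] developed its structure in detail.

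The only proof of its tensor-representability that I know is the one in [HZ]. Apart from non-rigidity, that proof has five steps:

1. Semisimplicity and the Clebsch–Gordan rule are imported from [AS].
2. A unit for $t\otimes-\dashv t\otimes-$ is built from isotypic decompositions and copowers. Its naturality and universal property are then checked [HZ, 5.6–5.10].
3. The adjunction is extended to all objects using results on Day convolution [HZ, 4.23–4.24].
4. The other side is obtained from a further theorem of [AS].
5. A separate argument shows that the dualising functor is an equivalence.

### What is new

The new contribution is the proof. Steps 2–5 are replaced by one correspondence, $\varepsilon_n\circ(f\otimes g)\leftrightarrow f^*\circ g$ (Lemma 3), whose naturality is visible from the formula. What is needed from step 1 is proved from scratch in Lemmas 1 and 2. We construct no unit or counit, and we use no Day convolution, diagram basis theorem or crystal theory.

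The conclusion is also stronger than that of [HZ] in three ways:

- The ring $k$ is arbitrary.
- The dualising functor is identified explicitly, on morphisms as well as objects.
- The adjunctions are natural in the object being dualised. So even an isomorphism of bifunctors $[X,Z]\cong X^*\otimes Z$ for the internal hom does not force rigidity.

Several ingredients are known, and all are reproved below. The $J_n$ are the Jones–Wenzl projectors at $q=0$; for their simple form see [EP, §3.1], [AS] and [AHT]. Lemma 1 is the analogue of the classical Clebsch–Gordan recursion. The action on words in Lemma 2 is the usual crystal model. The deduction of tensor-representability from a tensor-reversing dualising functor comes from the internal-hom formula of [BD, §2]. It is noted in [HZ, Remark 4.15], but is not applied to crystals there. The closing non-rigidity argument is that of [AS] and [HZ].

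## 2. The proof

For $1\le i<n$, put

$$e_i=t^{i-1}\otimes e\otimes t^{n-i-1},\qquad c_i=t^{i-1}\otimes c\otimes t^{n-i-1},\qquad p_i=c_ie_i\in\operatorname{End}(t^n),$$

where $n$ is determined by the context. By (1) and the interchange law,

$$e_ic_j=\begin{cases}\mathrm{id}&\text{if } j=i,\\ 0&\text{if } j=i\pm1,\\ c_{j-2}\,e_i&\text{if } j\ge i+2,\\ c_j\,e_{i-2}&\text{if } j\le i-2.\end{cases} \tag{3}$$

Thus the $p_i$ are idempotents with $p_ip_{i\pm1}=0$. Non-adjacent $p_i$ act on disjoint tensor factors, so all the $p_i$ commute. We can therefore define an idempotent and an object of $\mathcal C$ by

$$J_n=\prod_{i=1}^{n-1}(1-p_i),\qquad L_n=(t^n,J_n).$$

In particular, $L_0=\mathbf 1$ and $L_1=t$. Since $e_i(1-p_i)=0$, $(1-p_i)c_i=0$ and $p_i^*=p_{n-i}$, we have

$$e_iJ_n=0,\qquad J_nc_i=0,\qquad L_n^*=L_n. \tag{4}$$

**Lemma 1.** *For $a,b\ge 0$,*

$$L_a\otimes L_b\cong L_{a+b}\oplus L_{a+b-2}\oplus\dots\oplus L_{|a-b|}.$$

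*Every object of $\mathcal C$ is a direct summand of a finite direct sum of objects $L_n$.*

*Proof.* The formula is trivial if $a=0$ or $b=0$. Otherwise, split the idempotent $J_a\otimes J_b=\prod_{i\ne a}(1-p_i)$ into two orthogonal idempotents by multiplying it by $1-p_a$ and by $p_a$. As $p_a(1-p_{a\pm1})=p_a$, this gives

$$J_a\otimes J_b=J_{a+b}+J_{a-1}\otimes ce\otimes J_{b-1}.$$

The morphisms $e$ and $c$ identify $(t^2,ce)$ with $\mathbf 1$. Hence

$$L_a\otimes L_b\cong L_{a+b}\oplus(L_{a-1}\otimes L_{b-1}),$$

and the formula follows by induction. It shows that each $t^m=L_1^{\otimes m}$ is a finite direct sum of objects $L_n$, which proves the second claim. ∎

**Lemma 2.** *If $m\ne n$, then $\operatorname{Hom}(L_m,L_n)=0$. The $k$-module $\operatorname{End}(L_n)$ is free of rank one, with basis $\mathrm{id}_{L_n}=J_n$.*

*Proof.* Every morphism of $\mathcal T$ is a linear combination of composites of the $e_i$ and $c_j$. Applying (3) to a composite either kills it or lowers the number of pairs consisting of a cap and a cup written somewhere to its right. So $\operatorname{Hom}(t^m,t^n)$ is spanned by composites of the form

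$$w=c_{j_1}\cdots c_{j_r}\,e_{i_1}\cdots e_{i_s}\qquad(r,s\ge0). \tag{5}$$

By (4), $J_nwJ_m=0$ unless $r=s=0$. This proves the first claim and shows that $J_n$ spans $\operatorname{End}(L_n)$.

For freeness, represent $t^n$ by the free $k$-module on the words of length $n$ in two letters $x,y$, with concatenation as tensor product. Let $c$ send the empty word to $xy$. Let $e$ send $xy$ to the empty word and kill the other two-letter words. The relations (1) hold, because $vx\ne xy$ and $yv\ne xy$ for every letter $v$. Each $p_i$ kills the word $x^n$, so $\lambda J_n$ sends $x^n$ to $\lambda x^n$. Thus $\lambda J_n=0$ forces $\lambda=0$. ∎

**Lemma 3.** *Naturally in $X,Y\in\mathcal C$,*

$$\operatorname{Hom}(X\otimes Y,\mathbf 1)\cong\operatorname{Hom}(Y,X^*)\cong\operatorname{Hom}(X,Y^*).$$

*Proof.* The second isomorphism is rotation. For the first, Lemmas 1 and 2 show that $\operatorname{Hom}(L_a\otimes L_b,\mathbf 1)$ is zero if $a\ne b$, and free of rank one if $a=b$. Choose a basis element $\varepsilon_n$ of $\operatorname{Hom}(L_n\otimes L_n,\mathbf 1)$ for each $n$. Consider the linear maps

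$$\operatorname{Hom}(X\otimes Y,\mathbf 1)\ \xleftarrow{\ \alpha\ }\ \bigoplus_{n\ge0}\operatorname{Hom}(X,L_n)\otimes_k\operatorname{Hom}(Y,L_n)\ \xrightarrow{\ \beta\ }\ \operatorname{Hom}(Y,X^*)$$

given, for $f\colon X\to L_n$ and $g\colon Y\to L_n$, by

$$\alpha(f\otimes_k g)=\varepsilon_n\circ(f\otimes g),\qquad \beta(f\otimes_k g)=f^*\circ g.$$

The last composite is defined because $L_n^*=L_n$. Both maps are natural in $X$ and $Y$, since $\otimes$ and $(-)^*$ are functors.

Take $X=L_a$ and $Y=L_b$, and apply Lemma 2. If $a\ne b$, all three modules are zero. If $a=b$, all three are free of rank one, and the basis element $\mathrm{id}\otimes_k\mathrm{id}$ is sent to the basis elements $\varepsilon_a$ and $\mathrm{id}_{L_a}$. So $\alpha$ and $\beta$ are invertible on these pairs.

Invertibility of a natural transformation between additive functors passes to finite direct sums and to direct summands. Applying this in each variable, Lemma 1 shows that $\alpha$ and $\beta$ are invertible for all $X$ and $Y$. ∎

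**Proof of the Theorem.** By Lemma 3 and (2), $\mathcal C$ is an r-category whose dualising functor is the involution $(-)^*$. Writing $Z=(Z^*)^*$, applying Lemma 3 twice and then using (2), we obtain

$$\operatorname{Hom}(X\otimes Y,Z)\cong\operatorname{Hom}(Z^*\otimes X\otimes Y,\mathbf 1)\cong\operatorname{Hom}\bigl(Y,(Z^*\otimes X)^*\bigr)\cong\operatorname{Hom}(Y,X^*\otimes Z),$$

$$\operatorname{Hom}(X\otimes Y,Z)\cong\operatorname{Hom}(X\otimes Y\otimes Z^*,\mathbf 1)\cong\operatorname{Hom}\bigl(X,(Y\otimes Z^*)^*\bigr)\cong\operatorname{Hom}(X,Z\otimes Y^*).$$

Every step is natural in $X$, $Y$ and $Z$. In particular, $\mathcal C$ is tensor-representable.

Finally, suppose that $t$ has a right dual $U$. Both $U$ and $t^*=t$ represent the functor $\operatorname{Hom}(t\otimes-,\mathbf 1)$, so we may take $U=t$. The only composite of the form (5) from $t^2$ to $\mathbf 1$ is $e$, and the only one from $\mathbf 1$ to $t^2$ is $c$. Hence $\mathrm{ev}=\lambda e$ and $\mathrm{coev}=\mu c$ for some $\lambda,\mu\in k$. The snake identity then gives

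$$\mathrm{id}_t=\lambda\mu\,(e\otimes t)(t\otimes c)=0.$$

This contradicts Lemma 2, since $k\ne0$. ∎

## 3. Two remarks

Neither remark is used above.

**The isomorphism in small cases.** Take $\varepsilon_0=\mathrm{id}$, $\varepsilon_1=e$ and $\varepsilon_2=e(t\otimes e\otimes t)$. For $X=Y=t$, the isomorphism $\beta\alpha^{-1}$ sends $e$ to $\mathrm{id}_t$. For $X=Y=t^2$, it sends $e\otimes e$ to $ce$, and the nested caps $\varepsilon_2$ to $1-ce$. It thus bends strands upwards and inserts a projector on the resulting through-strands. Rigidity would require this bending to be performed by composing with a morphism out of $\mathbf 1$, and the relations (1) make that impossible.

**Other Lie algebras.** Checking an isomorphism only on simple objects also gives tensor-representability in general type, though without a formula.

Let $k$ be a field and $\mathfrak g$ a complex simple Lie algebra. In the $k$-linearised category of $\mathfrak g$-crystals, every object is a finite direct sum of highest weight crystals $B_\lambda$. The space $\operatorname{Hom}(B_\lambda,B_\mu)$ is $k$ for $\lambda=\mu$ and zero otherwise. Tensor products decompose with the same multiplicities as for finite-dimensional $\mathfrak g$-modules. For these facts see [K] and [AS, §2.1].

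Given $X$, let $X'$ be the crystal of the dual module. By Frobenius reciprocity for $\mathfrak g$-modules,

$$\dim\operatorname{Hom}(X\otimes B_\lambda,B_\mu)=\dim\operatorname{Hom}(B_\lambda,X'\otimes B_\mu).$$

Choose arbitrary linear isomorphisms between these spaces. They are natural on the full subcategory of the $B_\lambda$, whose only nonzero morphisms are scalars. They therefore extend to a natural isomorphism on finite direct sums, giving $X\otimes-\dashv X'\otimes-$. The other side is identical. So these categories, which are not rigid [EP, §3.1], are all tensor-representable.

## References

[AHT] M. Alqady, D. He and D. Tubbenhauer, *Presentations for categories of crystals*, arXiv:2606.02249.

[AS] M. Alqady and M. Stroiński, *A coboundary Temperley–Lieb category for $\mathfrak{sl}_2$-crystals*, J. Lond. Math. Soc. (2) 112 (2025), e70283; arXiv:2502.05732.

[BD] M. Boyarchenko and V. Drinfeld, *A duality formalism in the spirit of Grothendieck and Verdier*, Quantum Topol. 4 (2013), 447–489.

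[EP] P. Etingof and D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[HZ] S. Halbig and T. Zorman, *Duality in monoidal categories*, arXiv:2301.03545. Numbering refers to the revised version, which treats $\mathfrak{sl}_2$-crystals.

[K] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

[Z] T. Zorman, *Categorical Reconstruction Theory*, dissertation, TU Dresden, 2025; arXiv:2602.19860.
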